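# Semisimplicial types and geometric realization via acyclic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the type of semisimplicial types in the type theory of the HoTT Book, assuming the axiom of choice. No strict equality, new type former or truncation hypothesis is used. With no additional axiom, we construct the geometric realization of simplicial sets with decidable equality and prove that it preserves homotopy groups. Consequently HoTT proves, uniformly in all indices, that the synthetic homotopy groups of spheres are the combinatorial ones. It also proves that $S^3$ is a loop space and that $S^7$ is an H-space.

## 1. Introduction

"HoTT" means the type theory of [Book], with univalent universes $\mathcal U:\mathcal U_1:\mathcal U_2$ and higher inductive types.

Christensen and Scoccola [CS] proved the Hurewicz theorem in HoTT as a tool for computing homotopy groups. Their paper reflects two limitations of the subject. Infinitely coherent structures have been unavailable, so one works with substitutes such as 1-coherent categories. And there has been no internal comparison with combinatorial homotopy theory, so classical theorems are reproved one at a time. We address both limitations.

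### Semisimplicial types

Let $\Delta_+(k,m)$ be the set of strictly increasing maps $[k]\to[m]$. For *numerals* $n,m$, the standard definition starts with $\mathrm{SST}_0=1$ and $\mathrm{Sk}_0(*,m)=1$, and continues:

$$
\begin{aligned}
\mathrm{SST}_{n+1}&=\textstyle\sum_{X:\mathrm{SST}_n}(\mathrm{Sk}_n(X,n)\to\mathcal U),\\
\mathrm{Sk}_{n+1}((X,P),m)&=\textstyle\sum_{x:\mathrm{Sk}_n(X,m)}\prod_{\sigma\in\Delta_+(n,m)}P(x\sigma),\\
(x,p)f&=(xf,(p_{f\sigma})_\sigma).
\end{aligned}\tag{1}
$$

The product is an iterated binary product. The last line typechecks because $(xf)\sigma\equiv x(f\sigma)$ holds judgmentally. Thus (1) is a recursion in the metatheory.

Voevodsky and others asked in 2012–13 for a definition with $n:\mathbb N$ a variable. Such definitions are known under uniqueness of identity proofs [Her], which contradicts univalence, and in theories with additional structure, such as two-level type theory [ACKS] and displayed type theory [KS]. Altenkirch [Alt] records the problem for HoTT as open in October 2026. I know of no earlier solution under classical axioms compatible with univalence.

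We use the following axiom.

> **AC∞.** For every set $I:\mathcal U$ and family $B:I\to\mathcal U$, we have $\prod_i\|B_i\|\to\|\prod_iB_i\|$.

This is $\mathrm{AC}_{\infty,-1}$ of [Book, Exercise 7.8]. It is a mere proposition, holds in Voevodsky's simplicial model, and implies excluded middle.

**Theorem A.** *In HoTT with AC∞ one can define $A:\mathbb N\to\mathcal U_1$ and $\mathrm{Bd}:\prod_n(A_n\to\mathcal U)$ with*

$$A_0=1,\qquad A_{n+1}=\textstyle\sum_{X:A_n}(\mathrm{Bd}_n(X)\to\mathcal U),$$

*such that for every numeral $n$ there is an equivalence $\mathrm{SST}_n\simeq A_n$. These equivalences commute with the projections and identify $\mathrm{Sk}_n(-,n)$ with $\mathrm{Bd}_n$.*

The sequential limit of the $A_n$ is then the type of all semisimplicial types. Whether choice can be removed from Theorem A remains open.

### Geometric realization

Known synthetic results include Brunerie's calculation of $\pi_4(S^3)$ [Bru], Barton and Campion's proof of Serre's finiteness theorem, and the H-space structure on $S^3$ due to Buchholtz and Rijke [BR]. See [Buc] for a survey of the difficulty of constructing classical homotopy types in HoTT.

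Call a set *discrete* if it has decidable equality. A simplicial or semisimplicial set is discrete if it is so in each degree. A *cofibration* is a degreewise injection with decidable image. The *cellular colimits* are coproducts over discrete sets, pushouts along cofibrations, and unions of sequences of cofibrations. Kan fibrations come with chosen fillers.

**Theorem B.** *In HoTT, with no additional axiom, there is a functor $K\mapsto|K|$ from discrete simplicial sets to types with the following properties.*

1. *Each $|\Delta^n|$ is contractible, and $|-|$ preserves cellular colimits.*
2. *It sends weak equivalences to equivalences, and $|\partial\Delta^{n+1}|\simeq S^n$.*
3. *For a Kan fibration $p:E\to B$ and a vertex $b$, the map $|p^{-1}b|\to\mathrm{fib}_{|p|}(b)$ is an equivalence.*
4. *For a pointed Kan complex $K$, we have $\pi_k|K|\cong\pi_kK$, where the right side is Kan's combinatorial homotopy group.*

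*All indices are internal variables. In particular, if $K^\sharp$ denotes the Kan complex obtained by freely filling horns in $K$, then HoTT proves*

$$\textstyle\prod_{k,n:\mathbb N}\ \pi_k(S^n)\cong\pi_k\big((\partial\Delta^{n+1})^\sharp\big).$$

Thus any set-level proof about the combinatorial homotopy groups of spheres gives the same theorem about the synthetic groups, under the axioms that the proof uses.

**Theorem C.** *In HoTT, with no additional axiom, $S^3$ is equivalent to a loop space, and $S^7$ has an H-space structure.*

### The method

Coherence is automatic for diagrams of sets, and it is a finite condition for diagrams of 1-types. Homotopies of every dimension descend uniquely along acyclic maps. We therefore cover each diagram we need, by acyclic maps, with a diagram whose coherence is automatic.

## 2. Tools

A type is *acyclic* if its suspension is contractible. A map is acyclic if its fibres are. A map is *null* if it is equipped with a homotopy to a constant map. We use the following known facts.

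**(F1)** [BdJR] A map $q:E\to D$ is acyclic if and only if precomposition $(D\to X)\to(E\to X)$ is an embedding for every $X$. Acyclic maps are closed under composition and pullback. In particular:

- If $q$ is acyclic, every homotopy $fq\sim gq$ is the restriction of a unique homotopy $f\sim g$.
- For a map with acyclic domain, being null is a proposition.

**(F2)** [SvDR] Sequential colimits commute with identity types and fibres. They preserve $n$-truncated types and $n$-truncated maps.

**(F3)** Pushouts commute with pushouts, coproducts and sequential colimits. These colimits satisfy the flattening lemma and descent. The colimit of a sequence of null maps is contractible.

**(F4)** [Wär] The pushout of a span of 0-truncated maps between 1-types is a 1-type, and both coprojections are 0-truncated. A map between 1-types is 0-truncated exactly when it is injective on all loop groups.

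**(F5)** [Rij] A locally small type that receives a surjection from a small type is equivalent to a small type.

## 3. An Eilenberg swindle

Infinite repetition is a classical source of acyclic groups; see [HM]. The classical proofs compute homology, which does not suffice in the absence of Whitehead's principle. We give a direct argument. It uses the sequential limit of an idempotent, as in [Shu].

**Lemma 3.1.** *Let $p:V\to V$ have a homotopy $h:p\circ p\sim p$. If $p$ is merely null, then $\prod_{v,v'}\,pv=pv'$.*

*Proof.* Put
$$L=\textstyle\sum_{v:\mathbb N\to V}\prod_k\,p(v_{k+1})=v_k.$$
If $p$ is homotopic to the constant map at $c$, then $L\simeq\prod_k\sum_{v:V}(c=v)$ is contractible. Contractibility is a proposition, so mere nullity suffices. Finally, $p$ factors through $L$: it is the map $v\mapsto((pv)_k,(hv)_k)$ followed by evaluation at $0$. ∎

**Lemma 3.2.** *Let $M$ have an operation $+$ with associativity and commutativity paths, subject to no coherence. Let $I$ be connected, and let $u:I\to M$ have paths $u_i+u_i=u_i$. Then for every pointed type $X$ and every $\varphi:M\to\Omega X$, we have $\prod_{i,i'}\varphi(u_i)=\varphi(u_{i'})$.*

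*Proof.* Fix $i,i'$ and write $a=u_i$ and $b=u_{i'}$. Define an endomap $p$ of $M\to\Omega X$ by
$$(p\psi)(x)=\psi(x+a)\cdot\psi(x+a+b)^{-1}.$$
Since $a$ and $b$ are idempotent,
$$
(p\psi)(x+a)=(p\psi)(x),\qquad
(p\psi)(x+a+b)=\psi(x+a+b)\cdot\psi(x+a+b)^{-1}=\mathrm{refl}.
$$
Hence $p\circ p\sim p$.

A path $i=i'$ gives $a+b=a$, and so makes $p$ null. Since $I$ is connected, $p$ is merely null. Lemma 3.1 gives
$$p\varphi=p(\lambda x.\mathrm{refl})=\lambda x.\mathrm{refl}.$$
Evaluating at $a$ gives $\varphi(a)=\varphi(a+b)$. By symmetry, $\varphi(b)=\varphi(b+a)$. Commutativity finishes the proof. ∎

For $Z:\mathcal U$, the type of *$Z$-labelled sets* is
$$\mathrm{Lab}(Z)=\textstyle\sum_{W:\mathrm{Set}}(W\to Z).$$
We write $\ell$ for the labelling. By univalence, a path of labelled sets is a bijection together with a homotopy of labellings. Disjoint union $+$ is therefore associative and commutative.

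Put $\omega(m)=m\times\mathbb N$, labelled through the first factor. Call a subtype $M\subseteq\mathrm{Lab}(Z)$ *absorbing* if it is connected and closed under $+$ and $\omega$.

**Lemma 3.3.** *If $M$ is absorbing and $g:M\to M$ is any map, then*
$$\operatorname{colim}\big(M\xrightarrow{g\omega}M\xrightarrow{g\omega}\cdots\big)$$
*is acyclic.*

*Proof.* The claim is a proposition, so we may take $m_0:M$. A bijection $\mathbb N+\mathbb N\cong\mathbb N$ gives paths $\omega m+\omega m=\omega m$. Apply Lemma 3.2 with $u=\omega$ and
$$\varphi(m)=\mathrm{merid}(m)\cdot\mathrm{merid}(m_0)^{-1}:\Omega\,\mathrm{Susp}M.$$
We obtain $\prod_m\mathrm{merid}(\omega m)=\mathrm{merid}(\omega m_0)$. Thus $\mathrm{Susp}\,\omega$ factors through $\mathrm{Susp}\,1$ and is null. So $\mathrm{Susp}(g\omega)$ is null, and (F3) applies. ∎

**Lemma 3.4.** *For every connected 1-type $B:\mathcal U$ one can construct a connected acyclic 1-type $C:\mathcal U$ and a 0-truncated map $B\to C$.*

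*Proof.* Let $M$ be the image of the map $B\to\mathrm{Lab}(B)$ sending $b$ to $(\mathbb N,\mathrm{const}_b)$. It is a connected 1-type, and it is essentially small by (F5). It is absorbing because $\mathbb N+\mathbb N\cong\mathbb N\cong\mathbb N\times\mathbb N$.

Let $C$ be the colimit of the iterates of $\omega:M\to M$. It is connected, and it is acyclic by Lemma 3.3. Both $B\to M$ and $\omega$ are injective on loops. By (F2), $C$ is a 1-type and $B\to C$ is injective on loops. ∎

## 4. Proof of Theorem A

Only this section assumes AC∞.

### 4.1 Resolving a type by sets

For labelled sets $z$ and $m$, let $\mathrm{Emb}(z,m)$ be the type of injections $j$ of the underlying sets together with paths $\prod_i\ell(ji)=\ell(i)$.

**Proposition 4.1.** *There is a function assigning to each $Z:\mathcal U$ a type $\mathcal Y(Z):\mathcal U_1$ and a family $W:\mathcal Y(Z)\to\mathrm{Lab}(Z)$ such that*
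$$\textstyle\sum_{t:\mathcal Y(Z)}\mathrm{Emb}(z,W_t)$$
*is acyclic for every finite labelled set $z$.*

*Proof.* Let $M$ consist of the labelled sets for which every fibre of the induced map to $\|Z\|_0$ is merely in bijection with $\mathbb N$. It is closed under $+$ and $\omega$.

We check that $M$ is connected. By choice there merely exists a section of $Z\to\|Z\|_0$. It labels $\|Z\|_0\times\mathbb N$, so $M$ is merely inhabited. Given two elements of $M$, choose bijections between their fibres over $\|Z\|_0$. Corresponding labels are then merely equal, and a second use of choice supplies a homotopy of labellings. Thus $M$ is absorbing.

Define
$$\mathcal Y(Z)=\operatorname{colim}(M\xrightarrow{\omega}M\xrightarrow{\omega}\cdots).$$
Let $\Lambda$ be the set of eventually zero sequences of natural numbers. At each stage of the colimit put $W_m=m\times\Lambda$. Splitting off the first term of a sequence gives an identification $m\times\Lambda=\omega(m)\times\Lambda$, so $W$ extends to $\mathcal Y(Z)$. These definitions involve no choices.

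Fix a finite $z$. By flattening, the type in the statement is the colimit of the iterates of an endomap of
$$F=\textstyle\sum_{m:M}\mathrm{Emb}(z,m\times\Lambda).$$
Let $F^0\subseteq F$ consist of the embeddings that land in $m\times\{0\}$. The endomap preserves $F^0$. Since $z$ is finite, every element of $F$ enters $F^0$ after finitely many steps. Hence $\operatorname{colim}F^0\to\operatorname{colim}F$ is surjective. It is an embedding by (F2), so it is an equivalence.

We have $F^0\simeq\sum_{m:M}\mathrm{Emb}(z,m)$, and the endomap sends $(m,j)$ to $(m\times\mathbb N,\ i\mapsto(ji,0))$. The map
$$M\to F^0,\qquad m'\mapsto(z+m',\mathrm{inl})$$
is an equivalence. Its inverse takes the complement of the image, using excluded middle; removing finitely many points leaves each fibre countably infinite.

Under this equivalence the endomap becomes
$$m'\mapsto z\times\mathbb N_{>0}+\omega(m').$$
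It has the form $g\omega$, so Lemma 3.3 applies. ∎

### 4.2 Presentations

A *semisimplicial set* is a set-valued presheaf on $\Delta_+$. This notion is definable in HoTT because its laws are propositions.

**Definition 4.2.** A *presentation* consists of the following data.

- A type $Y:\mathcal U_1$ and a family $(S_y)_{y:Y}$ of small semisimplicial sets. We put $E(m)=\sum_yS_y(m)$ and $(y,s)f=(y,sf)$.
- Types $D(m):\mathcal U$ and acyclic maps $q:E(m)\to D(m)$, for $m:\mathbb N$.
- For each $f:\Delta_+(k,m)$, a map $r_f:D(m)\to D(k)$ and paths $\rho_f(e):r_f(qe)=q(ef)$.

Presentations form a type in $\mathcal U_2$. No composition law is imposed on the maps $r_f$.

**Proposition 4.3.** *Given a presentation, $n:\mathbb N$, and $P:D(n)\to\mathcal U$, one can construct a presentation with*
$$D'(m)=\textstyle\sum_{x:D(m)}\prod_{\sigma:\Delta_+(n,m)}P(r_\sigma x).$$

*Proof.* We construct acyclic maps $E'(m)\xrightarrow{a}G(m)\xrightarrow{b}D'(m)$, each commuting with restriction.

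*Step 1: the map $b$.* Put
$$
G(m)=\textstyle\sum_{e:E(m)}\prod_\sigma P(q(e\sigma)),\qquad
b(e,p)=\big(qe,\ \sigma\mapsto(\rho_\sigma(e)^{-1})_*p_\sigma\big).
$$
The map $b$ is a pullback of $q$, so it is acyclic.

Let $f:\Delta_+(k,m)$ and $\sigma:\Delta_+(n,k)$. Write $\alpha:e(f\sigma)=(ef)\sigma$ for the path given by functoriality of $S_y$. Define $g_f:G(m)\to G(k)$ by
$$g_f(e,p)=(ef,\ \sigma\mapsto\alpha_*p_{f\sigma}).$$

By (F1), there is a homotopy $c_{f,\sigma}:r_{f\sigma}\sim r_\sigma r_f$ whose restriction along $q$ is
$$
r_{f\sigma}(qe)\overset{\rho_{f\sigma}}{=}q(e(f\sigma))
\overset{\alpha}{=}q((ef)\sigma)
\overset{\rho_\sigma^{-1}}{=}r_\sigma q(ef)
\overset{\rho_f^{-1}}{=}r_\sigma r_f(qe).\tag{2}
$$
Define
$$r'_f(x,p)=\big(r_fx,\ \sigma\mapsto c_{f,\sigma}(x)_*p_{f\sigma}\big).$$

In $r'_fb(e,p)$, the first path of (2) cancels the transport in the definition of $b$. Its $\sigma$-component is therefore
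$$(\mathrm{ap}_{r_\sigma}\rho_f(e)^{-1})_*\,(\rho_\sigma(ef)^{-1})_*\,\alpha_*\,p_{f\sigma}.$$
Transport along $\rho_f(e)$ cancels the leftmost factor and leaves the $\sigma$-component of $bg_f(e,p)$. Hence
$$r'_f\,b\sim b\,g_f.\tag{3}$$

*Step 2: the map $a$.* Put
$$Z_y=\textstyle\sum_{s:S_y(n)}P(q(y,s)),\qquad Y'=\sum_{y:Y}\mathcal Y(Z_y).$$
For $(y,t):Y'$, let $S'_{y,t}(m)$ be the set of pairs $(s,j)$ where $s:S_y(m)$ and $j:\Delta_+(n,m)\to W_t$ is an injection satisfying
$$\mathrm{pr}_1\ell(j\sigma)=s\sigma\quad\text{for all }\sigma.\tag{4}$$
Condition (4) is a proposition. Put $(s,j)f=(sf,\ \sigma\mapsto j(f\sigma))$. Composition with $f$ is injective, so this makes $S'_{y,t}$ a semisimplicial set.

Define $a(y,t,s,j)=((y,s),p)$, where $p_\sigma$ is the transport of $\mathrm{pr}_2\ell(j\sigma)$ along (4). By the description of paths in $Z_y$, the fibre of $a$ over an arbitrary $((y,s),p)$ is
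$$\textstyle\sum_{t:\mathcal Y(Z_y)}\mathrm{Emb}(z,W_t),\qquad
z=\big(\Delta_+(n,m),\ \sigma\mapsto(s\sigma,p_\sigma)\big).$$
It is acyclic by Proposition 4.1.

For $e'=(y,t,s,j)$, the elements $g_f(ae')$ and $a(e'f)$ have the same first component $(y,sf)$. Their $\sigma$-components are transports of $\mathrm{pr}_2\ell(j(f\sigma))$ along parallel paths in the *set* $S_y(n)$. Hence
$$g_f(ae')=a(e'f).\tag{5}$$

Take $q'=ba$, and obtain $\rho'$ by combining (3) and (5). ∎

Now define, by recursion on $n:\mathbb N$, a type $A_n:\mathcal U_1$ together with a presentation for each $X:A_n$. This is an ordinary recursion into a fixed type in $\mathcal U_2$.

For $n=0$, take $A_0=1$ and the presentation in which $Y$, all $S_y(m)$, and all $D(m)$ are $1$. At stage $n$, let $D_X$ denote the family $D$ in the presentation attached to $X$, and put
$$\mathrm{Bd}_n(X)=D_X(n),\qquad A_{n+1}=\textstyle\sum_{X:A_n}(D_X(n)\to\mathcal U).$$
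Attach to $(X,P)$ the presentation of Proposition 4.3.

### 4.3 Agreement with the standard definition

It remains to show that the homotopies supplied by (F1) are the intended ones. We argue by induction on the numeral $n$. In this subsection all dimensions and face operators are metatheoretic. An action of face operators is *strict* if $(xf)g\equiv x(fg)$ judgmentally.

We construct an equivalence $X\mapsto\bar X$ from $\mathrm{SST}_n$ to $A_n$. For the presentation attached to $\bar X$, and every numeral $m$, we also construct:

- **(a)** an equivalence $\theta:D(m)\simeq\mathrm{Sk}_n(X,m)$;
- **(b)** sets $T_y(m)$ with a strict action, and maps $w:T_y(m)\to\mathrm{Sk}_n(X,m)$ with $w(\tau f)\equiv(w\tau)f$;
- **(c)** maps $\iota:S_y(m)\to T_y(m)$ with $\iota(sf)=(\iota s)f$;
- **(d)** paths $\eta(s):\theta q(y,s)=w\iota s$.

For $n=0$ all these types can be taken to be $1$.

Assume the data for $n$. For $P:\mathrm{Sk}_n(X,n)\to\mathcal U$, put $\overline{(X,P)}=(\bar X,P\circ\theta)$. By (a), this is an equivalence $\mathrm{SST}_{n+1}\simeq A_{n+1}$ over the previous one.

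**(a).** By (F1), for each $\sigma\in\Delta_+(n,m)$ there are paths $\nu_\sigma(x):\theta r_\sigma x=(\theta x)\sigma$ whose restriction along $q$, at $e=(y,s)$, is
$$
\theta r_\sigma qe\overset{\rho_\sigma}{=}\theta q(e\sigma)
\overset{\eta(s\sigma)}{=}w\iota(s\sigma)
\overset{\text{(c)}}{=}w((\iota s)\sigma)\equiv(w\iota s)\sigma
\overset{\eta(s)^{-1}}{=}(\theta qe)\sigma.
$$
Define the equivalence
$$\theta'(x,p)=\big(\theta x,(\nu_\sigma(x)_*p_\sigma)_\sigma\big).$$

For $\tau:T_y(n)$, let $Z_y(\tau)\subseteq Z_y$ be the subtype of pairs $(s,p)$ with $\iota s=\tau$. Transport along $\theta q(y,s)=w\iota s=w\tau$ defines a map
$$\lambda_\tau:Z_y(\tau)\to P(w\tau).$$
Cancelling the first and last paths in the formula for $\nu_\sigma$, as in the proof of (3), gives
$$
\theta'b((y,s),p)=\big(w\iota s,\ (\lambda_{(\iota s)\sigma}(s\sigma,p_\sigma))_\sigma\big).\tag{6}
$$

**(b).** Let $W_t(\tau)\subseteq W_t$ consist of the elements whose labels lie in $Z_y(\tau)$. Using iterated binary products, put
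$$
T'_{y,t}(m)=\textstyle\sum_{\tau:T_y(m)}\prod_\sigma W_t(\tau\sigma),\qquad
w'(\tau,v)=\big(w\tau,(\lambda_{\tau\sigma}(\ell v_\sigma))_\sigma\big).
$$
Face operators act by reindexing, as in (1). The judgmental equations at stage $n$ make these definitions well typed and give the required judgmental equations for $T'$ and $w'$.

**(c).** Put $\iota'(s,j)=(\iota s,(j\sigma)_\sigma)$. This lies in $T'_{y,t}(m)$ by (4) and the previous (c). It commutes with face operators because $\iota$ does and membership in $W_t(\tau)$ is a proposition.

**(d).** If $a(y,t,s,j)=((y,s),p)$, then $(s\sigma,p_\sigma)=\ell(j\sigma)$ in $Z_y$, and hence in its subtype $Z_y((\iota s)\sigma)$. Substituting in (6) gives $\theta'q'(y,t,s,j)=w'\iota'(s,j)$.

This completes the induction and proves Theorem A. ∎

## 5. Proof of Theorem B

From now on we use neither choice nor excluded middle.

A *functor* from a category to types will mean actions on objects and morphisms, homotopies for identities and composites, and the usual unit and associativity paths between those homotopies. Such a functor preserves commutative squares and cubes, which is all the coherence we use. For functors valued in 1-types, the last conditions are propositions. A pointwise pushout or sequential colimit of such functors is therefore again a functor, provided its values are 1-types.

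### 5.1 A Kan–Thurston construction

The construction of $T$ below follows Maunder's proof [Mau] of the Kan–Thurston theorem [KT].

A *complex* is a discrete semisimplicial set in which the vertices of each simplex are distinct. Write $\delta^n$ for the representable complex. Every simplex of a complex $K$ gives a cofibration $\delta^n\to K$. We consider only those cellular colimits of complexes that are again complexes.

**Proposition 5.1.** *There is a functor $T$ from complexes to 1-types that preserves cellular colimits and sends every $\delta^n$ to an acyclic type.*

*Proof.* We recursively construct functors $T_n$, valued in 1-types, such that:

- **(i)** $T_n$ preserves cellular colimits;
- **(ii)** $T_n$ sends cofibrations to 0-truncated maps;
- **(iii)** if $n\ge2$, every $T_n\delta^m$ is connected.

Put $T_0K=\emptyset$. Given $T_n$, let $B_n=T_n\delta^n$. We take a 0-truncated map $B_n\to C_n$ into a connected acyclic 1-type. For the first two steps, $B_0=\emptyset$ and $B_1=2$, and we take $C_n=1$. For $n\ge2$ we use (iii) and Lemma 3.4.

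Define $T_{n+1}K$ to be the pushout of
$$T_nK\longleftarrow K_n\times B_n\longrightarrow K_n\times C_n,$$
where the left map sends $(\sigma,x)$ to $T_n(\sigma)(x)$. Both maps are 0-truncated, the left one by (ii). By (F4), $T_{n+1}K$ is a 1-type and $T_nK\to T_{n+1}K$ is 0-truncated.

Each term of the span preserves cellular colimits in $K$, so (F3) gives (i).

For (ii), let $K\to L$ be a cofibration and put $Q=T_{n+1}K\sqcup_{T_nK}T_nL$. By (F4), $Q$ is a 1-type and both coprojections are 0-truncated. The type $T_{n+1}L$ is the pushout of
$$Q\longleftarrow(L_n\setminus K_n)\times B_n\longrightarrow(L_n\setminus K_n)\times C_n.$$
The left map is a composite of 0-truncated maps through $T_nL$. So $Q\to T_{n+1}L$ is 0-truncated by (F4), and (ii) follows.

For (iii), $T_2\delta^m$ is a complete graph. Later stages attach connected types along inhabited types.

Finally, put $T=\operatorname{colim}_nT_n$. It is valued in 1-types by (F2) and preserves cellular colimits. The complex $\delta^n$ has one $n$-simplex and no higher ones, so $T\delta^n\simeq C_n$. ∎

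Define $RK$ by coning off the image of each simplex. That is, $RK$ is the pushout of
$$TK\longleftarrow\textstyle\sum_nK_n\times T\delta^n\longrightarrow\sum_nK_n.$$
Its universal property reads
$$(RK\to X)\simeq\{\,g:TK\to X\mid g\circ T\sigma\text{ is null for every simplex }\sigma\,\}.\tag{7}$$
By (F1), the right side is a *subtype* of $TK\to X$. This has three consequences.

First, $R$ is a functor. Precomposition with $Tf$ preserves the condition in (7), so maps descend to $R$. The homotopies and paths between homotopies descend uniquely, since $TK\to RK$ is acyclic by (F1).

Second, $R$ preserves cellular colimits. This holds for $T$, and every simplex of a colimit comes from one of its pieces, so the conditions in (7) correspond.

Third, $R\delta^n$ is contractible. For $K=\delta^n$ the condition says exactly that $g$ is null, so the constant maps give an equivalence $X\simeq(R\delta^n\to X)$.

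### 5.2 Realization and part (1)

For a discrete semisimplicial set $K$, use Segal's device [Seg] to form the complex
$$(uK)_n=K_n\times\{\,i_0<\dots<i_n\text{ in }\mathbb N\,\},$$
and put
$$|K|=R(uK).$$
For a simplicial set, apply this to the underlying semisimplicial set. The functor $u$ preserves cofibrations and cellular colimits, so $|-|$ preserves cellular colimits.

For a finite complex $L$, let $CL$ be the cone obtained by adjoining a new last vertex. We claim that $R(CL)$ is contractible, by induction on the number of simplices. For $L$ empty, $CL=\delta^0$. Otherwise remove a simplex of maximal dimension $k$ to get $L'$. Then
$$CL=CL'\sqcup_{C\partial\delta^k}\delta^{k+1},$$
and $R$ sends all three pieces to contractible types.

Let $L_c\subseteq u\Delta^n$ be the finite subcomplex in which all indices $i_j$ are less than $c$. The inclusion $L_c\to L_{c+1}$ factors through the cone on $L_c$ with apex $(n,c)$. Hence $|\Delta^n|=\operatorname{colim}_cRL_c$ is a colimit of null maps, and is contractible. This proves (1).

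### 5.3 Weak equivalences and part (2)

We use Henry's constructive, predicative treatment of simplicial sets [Hen], which applies to the sets of HoTT. It gives the following.

- The Kan–Quillen model structure exists and is proper and cartesian.
- A simplicial set is cofibrant exactly when degeneracy is decidable. It then has the usual skeletal decomposition.
- For cofibrant $K$, the last-vertex map $K\to\mathrm{Ex}\,K$ is a weak equivalence.

Discrete simplicial sets are cofibrant, since $x$ is degenerate exactly when $x=s_id_ix$ for some $i$.

The union of a nonempty proper collection of codimension-one faces of $\Delta^n$ has contractible realization. To see this, induct on $n$ and on the number of faces: each further face is attached along a union of the same kind in $\Delta^{n-1}$.

In particular, horns have contractible realization. Since $\partial\Delta^{n+1}$ is obtained from a horn by attaching $\Delta^n$ along its boundary,
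$$|\partial\Delta^{n+1}|\simeq\mathrm{Susp}\,|\partial\Delta^n|.$$
Starting from $|\partial\Delta^0|=\emptyset$, we get $|\partial\Delta^{n+1}|\simeq S^n$.

By (1), realization also inverts every countable composite of pushouts of discrete coproducts of horn inclusions. Two standard maps have this form.

- The inclusion $K\times\{0\}\to K\times\Delta^1$. Thus the projection $|K\times\Delta^1|\to|K|$ is an equivalence, and the two end inclusions become homotopic.
- The map $K\to K^\sharp$, obtained by attaching fillers for all horns countably many times. The horns in a discrete simplicial set form a discrete set, so $K^\sharp$ is discrete.

The first shows that realization inverts homotopy equivalences. If $K\to L$ is a weak equivalence, then $K^\sharp\to L^\sharp$ is a homotopy equivalence, so the second shows that $|K|\to|L|$ is an equivalence. This proves (2).

The skeletal decomposition also shows that $\||K|\|_0$ is the quotient of $K_0$ by the edges. Thus $\pi_0|K|=\pi_0K$, and the vertices surject onto $|K|$.

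### 5.4 Fibrations and part (3)

Fix a Kan fibration $E\to B$. For a discrete simplicial set $A$ over $B$, write $E_A=A\times_BE$. Call $A$ *good* if, for every vertex $a$ of $A$, the map
$$|E_a|\to\mathrm{fib}_{|E_A|\to|A|}(a)$$
is an equivalence. Goodness is a proposition.

Every simplex $\Delta^n\to B$ is good. Indeed, $E_a\to E_{\Delta^n}$ is a weak equivalence by right properness, and $|\Delta^n|$ is contractible.

A map $A\to A'$ between good objects over $B$ gives a pullback square
$$
\begin{array}{ccc}
|E_A|&\to&|E_{A'}|\\
\downarrow&&\downarrow\\
|A|&\to&|A'|,
\end{array}
$$
because this can be checked on the fibres over vertices.

Both $A\mapsto|A|$ and $A\mapsto|E_A|$ preserve cellular colimits. By descent, the square from each piece to a cellular colimit of good objects is therefore a pullback. Every vertex of the colimit comes from a piece, so the colimit is good.

By induction on $n$, every $A$ of dimension at most $n$ is good: it is a pushout of its $(n-1)$-skeleton, a coproduct of copies of $\partial\Delta^n$, and a coproduct of copies of $\Delta^n$. Taking the union of the skeleta shows that $B$ is good. This proves (3).

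Applying (3) to a projection gives, for every Kan complex $L$,
$$|K\times L|\simeq|K|\times|L|.\tag{8}$$

### 5.5 Homotopy groups and part (4)

Let $K$ be a pointed Kan complex. The simplicial set $PK\subseteq K^{\Delta^1}$ of paths starting at the base point is discrete and contractible. The endpoint map $PK\to K$ is a Kan fibration with fibre $\Omega K$. By (2) and (3), there is a pointed equivalence
$$|\Omega K|\simeq\Omega|K|.$$

On components this gives a bijection $\pi_1K\to\pi_1|K|$. For a loop edge $\gamma$, the composite $\gamma\circ\min:\Delta^1\times\Delta^1\to K$ is an edge of $PK$ that lies over $\gamma$ and joins the constant path to $\gamma$. So the bijection sends $\gamma$ to the loop it traces in $|K|$. Multiplication in $\pi_1K$ is defined by 2-simplices, and $|\Delta^2|$ is contractible, so the bijection is a homomorphism.

For $k\ge1$ we conclude that
$$\pi_kK\cong\pi_1\Omega^{k-1}K\cong\pi_1\Omega^{k-1}|K|\cong\pi_k|K|.$$
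This proves (4). Together with $|(\partial\Delta^{n+1})^\sharp|\simeq S^n$, it completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $\mathbf R$ be the field of real algebraic numbers. Constructively, it is a discrete Archimedean real closed field, and first-order statements about it are decidable by quantifier elimination [Coh, CM]. Write $\nabla^n$ for the geometric $n$-simplex over $\mathbf R$.

Fix $d\ge1$. Let $V$ be the simplicial set whose $n$-simplices are the Lipschitz semialgebraic maps $x:\nabla^n\to\mathbf R^d$ whose norm has a positive lower bound. It is discrete by quantifier elimination. It is a Kan complex, using piecewise linear retractions of simplices onto horns.

**Lemma 6.1.** $|V|\simeq S^{d-1}$.

*Proof.* Let $H_i^\pm\subseteq V$ consist of the simplices for which $\pm x_i$ has a positive lower bound. Put
$$U_j=\textstyle\bigcup_{i\le j}(H_i^+\cup H_i^-),\qquad U=U_d.$$
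Membership in these subobjects is decidable by quantifier elimination, so all inclusions between them are cofibrations.

An $n$-simplex $\alpha$ of $\Delta^1$ determines an affine function $\bar\alpha:\nabla^n\to[0,1]$. Thus straight-line homotopies give simplicial homotopies.

The straight line to $\pm e_j$ contracts $H_j^\pm$. Moving only the $j$-th coordinate linearly to $\pm1$ shows that $U_{j-1}\cap H_j^\pm\to U_{j-1}$ is a homotopy equivalence. By Theorem B, both types $|U_{j-1}\cup H_j^\pm|$ are contractible. These two subobjects have union $U_j$ and intersection $U_{j-1}$. Hence $|U_j|\simeq\mathrm{Susp}\,|U_{j-1}|$. Since $U_0$ is empty, $|U|\simeq S^{d-1}$.

It remains to show that $|U|\to|V|$ is an equivalence. We use the fact that $|-|$ is defined on *semisimplicial* sets and maps.

Let $V^{(k)}\subseteq V$ be the semisimplicial subset of those $x$ whose restriction to every simplex of the $k$-th barycentric subdivision lies in $U$. These subsets are decidable and increase with $k$. Their union is $V$, because each $x$ is Lipschitz and bounded away from zero, while the mesh of the subdivisions tends to zero.

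Gluing maps on the simplices of a subdivision gives a semisimplicial isomorphism $\mathrm{Ex}^kU\cong V^{(k)}$. Under it, the weak equivalence $U\to\mathrm{Ex}^kU$ becomes $x\mapsto x\circ\lambda$. Here $\lambda:\nabla^n\to\nabla^n$ is the iterated last-vertex map, which is piecewise linear and commutes with face inclusions. The formula
$$(x,\alpha)\mapsto x\circ\big((1-\bar\alpha)\,\mathrm{id}+\bar\alpha\,\lambda\big)$$
defines a semisimplicial map $U\times\Delta^1\to U\subseteq V^{(k)}$. Its two ends are the inclusion and $x\mapsto x\circ\lambda$. So the inclusion induces an equivalence $|U|\simeq|V^{(k)}|$ for every $k$. Passing to the colimit gives $|U|\simeq|V|$. ∎

Take $d=4$. Pointwise quaternion multiplication makes $V$ a simplicial group: products and inverses remain Lipschitz, semialgebraic and bounded away from zero. The universal principal bundle $WV\to\overline WV$ is a Kan fibration of discrete simplicial sets, with fibre $V$ and contractible total space. These standard facts are constructive: the fillers come from Moore's algorithm for simplicial groups, and the contraction comes from an extra degeneracy. Theorem B gives
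$$\Omega|\overline WV|\simeq|V|\simeq S^3.$$

Take $d=8$. Octonion multiplication is bilinear and multiplies norms, so it defines a simplicial map $V\times V\to V$ with a strict two-sided unit. By (8), its realization is an H-space structure on $|V|\simeq S^7$. ∎
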